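\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem*{main}{Main Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}

\numberwithin{equation}{section}

\newcommand{\dbar}{$\bar{\partial}$}
\newcommand{\mdbar}{\bar{\partial}}
\newcommand{\dbs}{\bar{\partial}^{\ast}}
\newcommand{\nb}{\overline{\nabla}}
\newcommand{\zb}{\bar{z}}
\newcommand{\wb}{\bar{w}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\ut}{\widetilde{u}}
\newcommand{\lrd}{\mathcal{D}}
\newcommand{\tnorm}[1]{|\mkern-1.5mu|\mkern-1.5mu|#1|\mkern-1.5mu|\mkern-1.5mu|}

\begin{document}

\title[Compactness on intersection domains]
{Compactness of the \dbar-Neumann operator on intersections of
pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

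\begin{abstract}
We show that compactness of the \dbar-Neumann operator on $(0,q)$-forms
passes from smooth bounded pseudoconvex domains in $\mathbb{C}^n$ to their
intersections precisely when $q\ge n-1$. In this range, and so always in
$\mathbb{C}^2$, any finite number of domains is allowed and no transversality
is needed. The proof uses powers of the defining functions as weights.
For $q\le n-2$ compactness can be lost on an intersection of two domains with
generic corners.
\end{abstract}

\maketitle

\section{Introduction}

In this article we determine when compactness of the \dbar-Neumann operator is
inherited by intersections. Let
$\Omega_1,\ldots,\Omega_m\subset\subset\mathbb{C}^n$, $n\ge2$, be pseudoconvex
domains with $C^\infty$ boundaries and defining functions
$\rho_1,\ldots,\rho_m$, and let
\begin{equation*}
\Omega:=\Omega_1\cap\cdots\cap\Omega_m
\end{equation*}
be non-empty. We make no assumption on how the boundaries meet, so that $\Omega$
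may have cusps and infinitely many components. The most regular situation is that
of {\it generic corners} \cite{CV13}, which for $m=2$ means
\begin{equation*}
\partial\rho_1\wedge\partial\rho_2\neq0
\qquad\mbox{on }\partial\Omega_1\cap\partial\Omega_2.
\end{equation*}

We write $N_q$, $1\le q\le n$, for the inverse of
$\square=\mdbar\dbs+\dbs\mdbar$ on $(0,q)$-forms with $L^2$ coefficients.
Suppose $N_q$ is compact on each $\Omega_j$. Must it be compact on $\Omega$?
This question is studied by Ayy\"ur\"u and Straube \cite{Ay14,AS15} and by
\c{C}elik and Zeytuncu \cite{CZ17}. They propose it as a test of the principle
that non-compactness is caused by an obstruction lying in the boundary: what is
absent from each $\partial\Omega_j$ should also be absent from $\partial\Omega$.

The answer is positive on piecewise smooth strictly pseudoconvex domains, by the
subelliptic estimate of Michel and Shaw \cite{MS98}. It is also positive for two
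domains if $\partial\Omega_1\cap\partial\Omega_2$ has property $(P_q)$ or
$(\widetilde P_q)$ \cite{Ay14}. The best result we know of which does not assume
such a sufficient condition is that of \cite{AS15}:
\begin{thrm}[Ayy\"ur\"u--Straube]
\label{thrmAS}
Let $\Omega_1,\Omega_2\subset\subset\mathbb{C}^n$ be smooth pseudoconvex domains
whose boundaries meet (real) transversely and whose intersection is connected.
If $N_{n-1}$ is compact on $\Omega_1$ and on $\Omega_2$, it is compact on
$\Omega_1\cap\Omega_2$.
\end{thrm}
This leaves open the degrees $q\le n-2$, and in particular the case of
$(0,1)$-forms for $n\ge3$. It also leaves open non-transversal intersections,
even in $\mathbb{C}^2$. Some of these are treated in \cite{CZ17}, where a smooth
cutoff is available to separate $\partial\Omega_1\cap\Omega_2$ from
$\partial\Omega_2\cap\Omega_1$.

We settle both cases:
\begin{main}
i) Let $\Omega_1,\ldots,\Omega_m\subset\subset\mathbb{C}^n$, $n\ge 2$, be smooth
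pseudoconvex domains with non-empty intersection, $\Omega$. If $N_{n-1}$ is
compact on each $\Omega_j$, then $N_{n-1}$ is compact on $\Omega$.

ii) For every $n\ge3$ there are smooth pseudoconvex domains
$\Omega_1,\Omega_2\subset\subset\mathbb{C}^n$, on each of which
$N_1,\ldots,N_n$ are compact, such that $\Omega_1\cap\Omega_2$ is connected, has
generic corners, and has non-compact $N_q$ for every $1\le q\le n-2$.
\end{main}
The operator $N_n$ is compact on every bounded open set. Thus compactness of
$N_q$ is preserved under intersections of smooth domains if and only if
$q\ge n-1$. The example in $ii)$ also answers, in the negative, the corresponding
questions for Hankel operators in \cite{CZ17} and \cite{Sa12}
(Corollary \ref{corHankel}).

For $i)$ we use weights vanishing at the corner, as does Ehsani \cite{Eh19}, who obtained
weighted Sobolev estimates on intersections of two strictly pseudoconvex domains
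in $\mathbb{C}^2$. There the corner is handled by weights which are powers of the
defining functions, and the problem is reduced to estimates for the complex
tangential fields, $L$ and $\Lb$, on one smooth face at a time. Our proof has a similar
outline, with the weight $|\rho_1\cdots\rho_m|^{\kappa}$. Compactness has to be
proved in the unweighted norm, and so we use the weight to select a solution of
the $\dbs$ equation, rather than to measure the canonical one. The selected
solution satisfies a Hardy inequality for each of the $m$ normal components. In
degree $n-1$ these inequalities control the complex tangential derivatives of
cutoffs in the ratios $\rho_i/\rho_j$, whatever the angles between the faces.
This is carried out in Section \ref{secWeighted}, using the technique of
Donnelly and Fefferman \cite{DoF83} in the form given in \cite{BC00} and
\cite{Mc02}.

In Section \ref{secBoundary} we convert compactness on $\Omega_j$ into a
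compactness property of the fields $L$ and $\Lb$ on $\partial\Omega_j$. Here we
use, as in \cite{AS15}, that the problem in top degree is the Dirichlet problem.
Other transfers of estimates between a domain and its boundary are found in
\cite{K02,RS08}. For estimates of $L$ and $\Lb$ on smooth domains, and their use
in proving compactness, see \cite{De78,St04}. Part $i)$ is concluded in Section
\ref{secCompact}.

Part $ii)$ builds on a discovery of Wang, Yuan, and Zhang \cite{WYZ26}, who
constructed a smooth Reinhardt domain in $\mathbb{C}^3$ with compact $N_1$ and a
disc in its boundary. We take from them the idea of adding to a defining function
an infinitely flat term whose level sets are increasingly pseudoconvex. In Section
\ref{secHartogs} we give an explicit version which works over any smooth
pseudoconvex base, in any dimension. In Section \ref{secExample} we intersect two
affine copies of such a domain so that their boundaries share a complex ball of
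dimension $n-2$.

\section{Notation and basic estimates}
\label{secNotation}

We write $A\lesssim B$ if $A\le cB$ with a constant which may depend on the
domains and on fixed cutoffs, but not on the forms or on parameters which are
being sent to a limit. We write $A\simeq B$ if also $B\lesssim A$. Norms and inner
products without subscripts are those of $L^2$, and $W^s$ denotes the $L^2$
Sobolev space. We fix $\sigma\in C^\infty(\mathbb{R})$ with $0\le\sigma\le1$,
$\sigma=0$ on $(-\infty,1]$, and $\sigma=1$ on $[2,\infty)$.

For a $(0,q)$-form $u=\sum'_Ju_Jd\zb_J$ and a real function $\varphi$ we set
$|u|^2=\sum_J'|u_J|^2$ and
\begin{align*}
|\nb u|^2&=\sideset{}{'}\sum_J\sum_k|\partial_{\zb_k}u_J|^2,
&\vartheta u&=-\sideset{}{'}\sum_K\sum_k\partial_{z_k}u_{kK}\,d\zb_K,\\
H_\varphi(u)&=\sideset{}{'}\sum_K\sum_{k,l}\varphi_{z_k\zb_l}
 u_{kK}\overline{u_{lK}},
&u\rfloor\mdbar\varphi&=\sideset{}{'}\sum_K\sum_k\varphi_{z_k}u_{kK}\,d\zb_K.
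\end{align*}
By Plancherel's theorem,
\begin{equation}
\label{plancherel}
\|\nabla F\|=2\|\nb F\|
\end{equation}
whenever $F$ and $\nb F$ are in $L^2(\mathbb{C}^n)$. In particular, local $L^2$
bounds for $u$ and $\nb u$ give local $W^1$ bounds.

Let $G$ be a bounded pseudoconvex open set, and $\delta_G$ the distance to its
complement. We denote by $\lrd_q(G)$ the space of $(0,q)$-forms in
$\operatorname{dom}\mdbar\cap\operatorname{dom}\dbs$, with the norm whose square is
\begin{equation*}
Q(u)=\|\mdbar u\|^2+\|\dbs u\|^2 .
\end{equation*}
We use the following standard results; see \cite{St10}, Chapter 2 and
Propositions 4.2 and 4.5.
\begin{thrm}
\label{thrmStandard}
Let $1\le q\le n$.

i) We have $\|u\|^2\le cQ(u)$ on $\lrd_q(G)$, where $c$ depends only on a bound
for the diameter of $G$. In $L^2_{(0,q)}(G)$ the range of $\mdbar$ equals
$\ker\mdbar$, and in $L^2_{(0,q-1)}(G)$ the range of $\dbs$ equals
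$(\ker\mdbar)^\perp$. If $\mdbar g=0$, then $\dbs N_qg$ is the solution of
$\mdbar v=g$ orthogonal to $\ker\mdbar$.

ii) $N_q$ is compact if and only if $\lrd_q(G)$ embeds compactly in
$L^2_{(0,q)}(G)$. In that case $\dbs N_q$ is compact. On a domain, compactness of
$N_q$ implies that of $N_{q+1}$, for $q<n$.

iii) Let $G$ be smoothly bounded, with defining function $r$, and let
$\varphi\in C^\infty(\overline G)$ be real. The forms which are smooth on
$\overline G$ and satisfy $u\rfloor\mdbar r=0$ on $\partial G$ make up a dense
subspace of $\lrd_q(G)$, and for these forms
\begin{multline}
\label{MKH}
\int_G\left(|\mdbar u|^2+|\vartheta u+u\rfloor\mdbar\varphi|^2\right)e^{-\varphi}\\
=\int_G\left(|\nb u|^2+H_\varphi(u)\right)e^{-\varphi}
+\int_{\partial G}H_r(u)e^{-\varphi}\frac{dS}{|\nabla r|}.
\end{multline}
\end{thrm}
We do not require $G$ to be connected: $i)$ holds on each component with the same
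constant, and the first two assertions of $ii)$ are Hilbert space consequences of
$i)$. The boundary integrand in \eqref{MKH} is non-negative and independent of the
choice of $r$. If it is dropped, we obtain an inequality valid on all of
$\lrd_q(G)$.

The operator $\dbs$ is the closure of $\vartheta$ on smooth, compactly supported
forms. For $q=n$, \eqref{plancherel} therefore gives
\begin{equation}
\label{topDegree}
\lrd_n(G)=W^1_0(G),\qquad \|\nabla\gamma\|=2\|\dbs\gamma\|
\quad\mbox{for }\gamma\in\lrd_n(G).
\end{equation}
By Rellich's lemma $N_n$ and $\dbs N_n$ are compact.

To a $(0,n-1)$-form we associate a $(1,0)$-form according to
\begin{equation*}
u=\sum_k(-1)^{k-1}v_k\,d\zb_{\hat k},\qquad v=\sum_kv_k\,dz_k,
\end{equation*}
where $d\zb_{\hat k}$ is $d\zb_1\wedge\cdots\wedge d\zb_n$ with $d\zb_k$ left out.
Then $|u|=|v|$, and
\begin{equation}
\label{dictionary}
|\mdbar u|=\Big|\sum_k\partial_{\zb_k}v_k\Big|,\qquad
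|\vartheta u|=|\partial v|,\qquad
|u\rfloor\mdbar\varphi|=|\partial\varphi\wedge v|.
\end{equation}

\section{Setup on the intersection domain}
\label{secSetup}

By the theorem of Diederich and Forn\ae ss \cite{DF77}, we can choose the smooth
defining functions so that $-(-\rho_j)^\eta$ is plurisubharmonic on $\Omega_j$
for some $0<\eta\le1$ and all $j$. We take $\rho_j$ to be smooth on
$\mathbb{C}^n$ and positive outside $\overline\Omega_j$. For
$s_j:=-\log(-\rho_j)$ the plurisubharmonicity gives
\begin{equation}
\label{DF}
H_{s_j}(u)\ge\eta\,|u\rfloor\mdbar s_j|^2 .
\end{equation}
On $\Omega$ we use the weight
\begin{equation*}
e^{-\psi}=e^{-\kappa|z|^2}|\rho_1\cdots\rho_m|^\kappa,\qquad
\psi=\kappa\Big(|z|^2+\sum_js_j\Big).
\end{equation*}
With $\Sigma=|u|^2+\sum_j|u\rfloor\mdbar s_j|^2$ we have
$H_\psi(u)\ge\kappa\eta\Sigma$ and $|u\rfloor\mdbar\psi|^2\le c\kappa^2\Sigma$,
where $c$ is independent of $\kappa$. We can thus fix $\kappa>0$ so that
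\begin{equation}
\label{psiProps}
|u\rfloor\mdbar\psi|^2\le H_\psi(u),\qquad
|u|^2+\sum_j\frac{|u\rfloor\mdbar\rho_j|^2}{\rho_j^2}\lesssim H_\psi(u).
\end{equation}

To separate the faces we use the partition of unity on $\Omega$ given by
\begin{equation*}
\chi_j=\frac{\chi_j'}{\chi_1'+\cdots+\chi_m'},\qquad
\chi_j'=\prod_i\sigma(2+s_j-s_i).
\end{equation*}
The denominator is at least 1, since $\chi'_j=1$ where $s_j$ is the largest of the
$s_i$. For every $i$ and every vector field $Z$,
\begin{equation}
\label{chiProps}
|\rho_j|\le e|\rho_i|\quad\mbox{on }\operatorname{supp}\chi_j,\qquad
|Z\chi_j|\lesssim\sum_l|Zs_l|.
\end{equation}
In particular, the part of $\operatorname{supp}\chi_j$ outside any open
neighborhood of $\partial\Omega_j$ is compact in $\Omega$, and $\chi_j$ extends by
zero to a smooth function on $\Omega_j$.

We next describe local coordinates for a single smooth domain, $G$, at a point
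$p\in\partial G$. After a translation and a unitary map, we have $p=0$ and
\begin{equation*}
G\cap U=\{t>0\}\cap U,\qquad t:=y-a(X),
\end{equation*}
for a neighborhood $U$ of $0$. Here $w=z_n=x+iy$,
$X=(z_1,\ldots,z_{n-1},x)\in\mathbb{R}^{2n-1}$, and
$a\in C_0^\infty(\mathbb{R}^{2n-1})$ satisfies $a(0)=0$, $\nabla a(0)=0$. The
coordinates $(X,t)$ preserve volume.
\begin{defn}
A {\it patch} for $G$ at $p$ is a set $B\times(-\tau,\tau)$ in the coordinates
$(X,t)$, where $B$ is a ball centered at $0$ and
$\overline{2B}\times[-\tau,\tau]\subset U$.
\end{defn}
We write $D_{z_k}$, $D_x$, $D_t$ for derivatives in the coordinates $(X,t)$. The
symbol $\partial$ and subscripts refer to the Euclidean coordinates. We have
$t_w=-(a_x+i)/2$, so that $b_k:=t_{z_k}/t_w$ belongs to
$C_0^\infty(\mathbb{R}^{2n-1})$ for $k<n$. The fields
\begin{equation}
\label{Lk}
L_k:=\partial_{z_k}-b_k\partial_w=D_{z_k}-\frac12b_k(X)D_x,
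\qquad 1\le k\le n-1,
\end{equation}
annihilate $t$, and have the same expression on every level set of $t$. We also
note
\begin{equation}
\label{dwbar}
2\partial_{\wb}=D_x+iD_t-a_xD_t .
\end{equation}
For functions on $\mathbb{R}^{2n-1}$ we define
\begin{equation*}
\tnorm{f}^2=\|f\|^2+\sum_{k<n}\left(\|L_kf\|^2+\|\Lb_kf\|^2\right).
\end{equation*}

\section{Weighted estimates on intersection domains}
\label{secWeighted}

No compactness is assumed in this section. We first replace a \dbar-closed form,
$u$, with a form which has the same image under $\dbs$ and satisfies weighted
estimates. We work on an exhaustion, as in \cite{St97}, so that no density of
smooth forms on $\Omega$ is needed.

\begin{thrm}
\label{thrmWeighted}
Let $1\le q\le n$, $u\in\lrd_q(\Omega)$, and $\mdbar u=0$. Then
$\|\nb u\|\le\|\dbs u\|$. Furthermore, there is a form
$\ut\in L^2_{(0,q)}(\Omega)$ such that $\ut-u$ is orthogonal to $\ker\mdbar$, and
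\begin{equation}
\label{weightedEst}
\|\ut\|+\left\|e^{-\psi}\nb(e^\psi\ut)\right\|
+\sum_j\left\|\frac{\ut\rfloor\mdbar\rho_j}{\rho_j}\right\|
\lesssim\|\dbs u\|.
\end{equation}
In particular, $\vartheta\ut=\dbs u$ and $(\ut,u)=\|u\|^2$.
\end{thrm}
\begin{proof}
Let $g=\dbs u$. Let $G_\nu\subset\subset\Omega$ be an increasing sequence of
smoothly bounded pseudoconvex open sets with union $\Omega$. Forms on $G_\nu$ are
extended by zero when we take limits. Let $P_\nu$ be the orthogonal projection onto
$\ker\mdbar$ in $L^2_{(0,q-1)}(G_\nu)$. If a subsequence of $P_\nu g$ converges
weakly to $\beta$, then $\mdbar\beta=0$ on $\Omega$, and along that subsequence
\begin{equation*}
\|P_\nu g\|^2=(P_\nu g,g)\rightarrow(\beta,\dbs u)=0.
\end{equation*}
Hence $g_\nu:=g|_{G_\nu}-P_\nu g$ tends to $g$ in $L^2$, and $\|g_\nu\|\le\|g\|$.

By Theorem \ref{thrmStandard} there is a closed $u_\nu\in\lrd_q(G_\nu)$ with
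$\dbs u_\nu=g_\nu$ and $\|u_\nu\|\lesssim\|g\|$. Any weak limit, $u_\infty$, of a
subsequence is closed, and for $\alpha\in\operatorname{dom}\mdbar$ on $\Omega$,
\begin{equation*}
(u_\infty,\mdbar\alpha)=\lim(g_\nu,\alpha)=(u,\mdbar\alpha).
\end{equation*}
Thus $u_\infty-u$ lies in the range of $\mdbar$ and is orthogonal to it. It follows
that $u_\nu\rightarrow u$ weakly. From \eqref{MKH} with $\varphi=0$ we have
$\|\nb u_\nu\|_{L^2(G_\nu)}\le\|g\|$, and the first assertion follows.

Now let $u_\nu'$ be the orthogonal projection of $e^\psi u_\nu$ onto $\ker\mdbar$
in $L^2_{(0,q)}(G_\nu,e^{-\psi})$, and set $\ut_\nu=e^{-\psi}u_\nu'$. For every
closed $f\in L^2_{(0,q)}(G_\nu)$ we have
\begin{equation}
\label{samePairing}
(\ut_\nu,f)=(u_\nu,f).
\end{equation}
So $\ut_\nu-u_\nu\in\ker\dbs$, and $\dbs\ut_\nu=g_\nu$. As $\psi$ is smooth on
$\overline G_\nu$, we have $u_\nu'\in\lrd_q(G_\nu)$, with
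\begin{equation*}
\mdbar u'_\nu=0,\qquad
\vartheta u_\nu'+2u_\nu'\rfloor\mdbar\psi
=e^\psi\left(g_\nu+\ut_\nu\rfloor\mdbar\psi\right).
\end{equation*}
We apply \eqref{MKH} to $u'_\nu$ with $\varphi=2\psi$, and then use
\eqref{psiProps}:
\begin{align*}
\int_{G_\nu}\left(e^{-2\psi}|\nb u_\nu'|^2+2H_\psi(\ut_\nu)\right)
&\le\int_{G_\nu}\left|g_\nu+\ut_\nu\rfloor\mdbar\psi\right|^2\\
&\le3\|g\|^2+\frac32\int_{G_\nu}H_\psi(\ut_\nu).
\end{align*}
We absorb the last term. The second inequality in \eqref{psiProps} then gives
\eqref{weightedEst} for $\ut_\nu$ on $G_\nu$, uniformly in $\nu$. Let $\ut$ be a
weak limit of a subsequence. It satisfies \eqref{weightedEst} by weak lower
semicontinuity on relatively compact open subsets of $\Omega$. Passing to the limit
in \eqref{samePairing}, for $f$ closed on $\Omega$, shows that $\ut-u$ is
orthogonal to $\ker\mdbar$.
\end{proof}

From here until the end of Section \ref{secCompact} we take $q=n-1$. The gradients
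of $\chi_j$ and $\psi$ can be as large as $1/\delta_\Omega$. We show that
\eqref{weightedEst} compensates for this in complex tangential directions.

\begin{thrm}
\label{thrmTangential}
Let $u$ and $\ut$ be as in Theorem \ref{thrmWeighted}, with $q=n-1$. Fix a patch
for $\Omega_j$ and a real, smooth function $\zeta$ with compact support in the
patch. Let $f$ be any coefficient of $\zeta\chi_j\ut$, extended by zero to
$\{t>0\}$. Then $f\in W^1_{loc}(\{t>0\})$, and
\begin{equation*}
\int_0^\infty\tnorm{f(\cdot,t)}^2dt\lesssim\|\dbs u\|^2 .
\end{equation*}
\end{thrm}
\begin{proof}
Let $v$ be the $(1,0)$-form associated with $\ut$, and let $\chi=\zeta\chi_j$. By
\eqref{weightedEst}, $v\in W^1_{loc}(\Omega)$, and the first assertion follows from
the remark after \eqref{chiProps}. We set
\begin{equation*}
M=|v|+|\partial v|+e^{-\psi}|\nb(e^\psi v)|
+\sum_i\frac{|\partial\rho_i\wedge v|}{|\rho_i|}.
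\end{equation*}
Theorem \ref{thrmWeighted} and \eqref{dictionary} give $\|M\|\lesssim\|\dbs u\|$.

All pointwise estimates below are on the support of $\chi$. There
$t\simeq|\rho_j|\lesssim|\rho_i|$ for every $i$, and so
\begin{equation}
\label{fullGrad}
|\nabla\chi|+|\nabla\psi|\lesssim\frac1t .
\end{equation}
For $k<n$ let $\beta_k=v(L_k)=v_k-b_kv_n$. Up to sign, $t_w\beta_k$ is a
coefficient of $\partial t\wedge v$. Since $\rho_j$ is a smooth non-vanishing
multiple of $t$,
\begin{equation}
\label{betaSmall}
|\beta_k|\lesssim|\partial\rho_j\wedge v|+t|v|\lesssim tM .
\end{equation}
Contracting $\partial\rho_i\wedge v$ with $L_k$ yields
$(L_k\rho_i)v-\beta_k\partial\rho_i$. Therefore
\begin{equation*}
|L_k\rho_i|\,|v|\lesssim|\partial\rho_i\wedge v|+|\beta_k|\lesssim|\rho_i|M,
\end{equation*}
that is, $|L_ks_i||v|\lesssim M$ for every $i$. By \eqref{chiProps} and the
definition of $\psi$,
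\begin{equation}
\label{tangGrad}
\left(|L_k\chi|+|L_k\psi|\right)|v|\lesssim M.
\end{equation}
The same holds with $\Lb_k$, because $\chi$ and $\psi$ are real.

For any $(0,1)$ vector field $\overline Z$ and function $F$,
\begin{equation}
\label{product}
\overline Z(\chi F)=\chi e^{-\psi}\overline Z(e^\psi F)
+\left(\overline Z\chi-\chi\overline Z\psi\right)F.
\end{equation}
With $\overline Z=\Lb_k$ and $F=v_l$, \eqref{tangGrad} shows
$|\Lb_k(\chi v_l)|\lesssim M$. It remains to estimate $L_k(\chi v_l)$.

With $F=\beta_k$ in \eqref{product}, \eqref{fullGrad} and \eqref{betaSmall} show
$|\nb(\chi\beta_k)|\lesssim M$. We apply \eqref{plancherel} to
$\sigma(t/\varepsilon)\chi\beta_k$. The terms in which $\sigma$ is differentiated
are $O(M)$ by \eqref{betaSmall}, and are supported in $t\le2\varepsilon$. Letting
$\varepsilon\rightarrow0$ we obtain
\begin{equation}
\label{betaW1}
\|\nabla(\chi\beta_k)\|\lesssim\|M\|.
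\end{equation}
From the definitions of $L_k$ and $\beta_k$,
\begin{equation*}
L_kv_n=\left(\partial_{z_k}v_n-\partial_wv_k\right)+\partial_w\beta_k
+(\partial_wb_k)v_n .
\end{equation*}
The first term on the right is a coefficient of $\partial v$. Using
\eqref{fullGrad}, \eqref{betaSmall}, and \eqref{tangGrad}, we get
\begin{equation*}
|L_k(\chi v_n)|\lesssim M+|\partial_w(\chi\beta_k)|,
\end{equation*}
so that $\|L_k(\chi v_n)\|\lesssim\|M\|$. For $l<n$ the same estimate follows from
\eqref{betaW1} and $\chi v_l=\chi\beta_l+b_l\chi v_n$.
\end{proof}

\section{Boundary estimates}
\label{secBoundary}

In this section $G$ is a smooth bounded pseudoconvex domain on which $N_{n-1}$ is
compact. Our aim is to show that bounded sets for the norm $\tnorm{\cdot}$ are
locally relatively compact in $L^2$. We will extend boundary functions into $G$
with a constant coefficient Poisson operator. Such an extension does not lead to a
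bound on $\|\mdbar u\|$, but the following weighted estimate is sufficient.

\begin{prop}
\label{propHardy}
There is a constant $C_G$ with the following property. If
$u_\nu\in\lrd_{n-1}(G)$ tends weakly to $0$ in $L^2$ and $\|\dbs u_\nu\|$ is
bounded, then
\begin{equation*}
\limsup\|u_\nu\|\le C_G\limsup\|\delta_G\,\mdbar u_\nu\|.
\end{equation*}
\end{prop}
\begin{proof}
Let $P$ be the orthogonal projection onto $\ker\mdbar$, and write
$u_\nu=Pu_\nu+\dbs\gamma_\nu$ with $\gamma_\nu\in\lrd_n(G)$. Then
$Q(Pu_\nu)=\|\dbs u_\nu\|^2$ is bounded and $Pu_\nu\rightarrow0$ weakly. By
compactness, $\|Pu_\nu\|\rightarrow0$. Hardy's inequality on $W_0^1(G)$ and
\eqref{topDegree} give $\|\gamma_\nu/\delta_G\|\le C_G\|\dbs\gamma_\nu\|$. Hence
\begin{equation*}
\|\dbs\gamma_\nu\|^2=(\mdbar u_\nu,\gamma_\nu)
\le C_G\|\delta_G\,\mdbar u_\nu\|\,\|\dbs\gamma_\nu\|.\qedhere
\end{equation*}
\end{proof}

We also need a version of Friedrichs' lemma. Let $\xi$ be the variable dual to $x$.
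For a bounded $C^1$ function $\mu:\mathbb{R}\rightarrow L^2(0,\infty)$ we write
$Op(\mu)$ for the Fourier multiplier, in $x$ alone, with symbol $\mu(\xi)(t)$. It
maps functions of $X$ to functions of $(X,t)$, $t>0$.

\begin{prop}
\label{propComm}
Suppose $\|\mu(\xi)\|+|\xi|\,\|\mu'(\xi)\|\le A$ for all $\xi$. For
$b,f\in C_0^\infty(\mathbb{R}^{2n-1})$ we have
\begin{equation*}
\|[Op(\mu),b]D_xf\|\lesssim A\|f\|,\qquad
\|[Op(\mu),b]f\|\lesssim\sup_\xi\|\mu'(\xi)\|\,\|f\|,
\end{equation*}
with constants depending only on $b$. Consequently,
\begin{equation}
\label{OpL}
\|Op(\mu)f\|+\sum_{k<n}\left(\|L_kOp(\mu)f\|+\|\Lb_kOp(\mu)f\|\right)
\lesssim A\tnorm{f}.
\end{equation}
\end{prop}
\begin{proof}
Fix $z_1,\ldots,z_{n-1}$. The Fourier transform in $x$ of $[Op(\mu),b]D_xf$ is
\begin{equation*}
\frac{1}{2\pi}\int\widehat b(\xi-\xi')\left(\mu(\xi)-\mu(\xi')\right)
i\xi'\widehat f(\xi')\,d\xi'.
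\end{equation*}
We have $|\xi'|\,\|\mu(\xi)-\mu(\xi')\|\le4A|\xi-\xi'|$. This follows from the
bound on $\mu$ if $|\xi-\xi'|\ge|\xi'|/2$, and from the bound on $\mu'$ otherwise.
Since $\int|\xi\widehat b(\xi)|d\xi$ is bounded uniformly in $z_1,\ldots,z_{n-1}$,
Young's inequality gives the first estimate. The second follows in the same way
from $\|\mu(\xi)-\mu(\xi')\|\le|\xi-\xi'|\sup\|\mu'\|$. Finally, by \eqref{Lk},
$L_kOp(\mu)=Op(\mu)L_k+\frac12[Op(\mu),b_k]D_x$, and similarly for $\Lb_k$.
\end{proof}

\begin{thrm}
\label{thrmBoundary}
At every $p\in\partial G$ there is a patch $B\times(-\tau,\tau)$ with the following
property. For every $\varepsilon>0$ there is an orthogonal projection, $\Pi$, of
finite rank on $L^2(B)$ such that
\begin{equation}
\label{finiteRank}
\|f-\Pi f\|\le\varepsilon\tnorm{f}
\end{equation}
for all $f\in W^1(\mathbb{R}^{2n-1})$ with compact support in $B$.
\end{thrm}
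\begin{proof}
We choose $B$ so small that $\varepsilon_0:=\sup_{2B}|\nabla a|$ satisfies
$\varepsilon_0\le1$ and $C_G\varepsilon_0<1$. It suffices to show that
\begin{equation*}
\mathcal{B}=\{f\in C_0^\infty(B):\tnorm{f}\le1\}
\end{equation*}
is totally bounded in $L^2(B)$. We can then let $\Pi$ project onto the span of a
finite $\varepsilon$-net, and extend \eqref{finiteRank} to $W^1$ by mollifying.

The main step is to prove that, for any $f_\nu\in\mathcal{B}$ and
$R_\nu\rightarrow\infty$,
\begin{equation}
\label{highFreq}
A_\nu:=\|\sigma(-iD_x/R_\nu)f_\nu\|\rightarrow0 .
\end{equation}
Note that $A_\nu\le1$. We set
\begin{equation*}
F_\nu=Op(\mu_\nu)f_\nu,\qquad
\mu_\nu(\xi)(t)=\sigma(\xi/R_\nu)\sqrt{2\xi}\,e^{-t\xi},
\end{equation*}
where $\mu_\nu=0$ for $\xi\le R_\nu$. The function $F_\nu$ is smooth on $t\ge0$.
From the form of the symbol and Plancherel's theorem,
\begin{equation}
\label{Fexact}
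(D_x+iD_t)F_\nu=0,\qquad\|F_\nu\|=A_\nu,\qquad
\|tD_tF_\nu\|=\frac{A_\nu}{\sqrt2}.
\end{equation}
Proposition \ref{propComm} applies to $\mu_\nu$ with $A\lesssim1$, and to
$t\mu_\nu$ with $A\lesssim1/R_\nu$. Thus
\begin{equation}
\label{Fbounds}
\|L_kF_\nu\|\lesssim1,\qquad
\|tF_\nu\|+\|t\Lb_kF_\nu\|\lesssim1/R_\nu .
\end{equation}
Let $\zeta=\zeta_1(X)\zeta_2(t)$ with $0\le\zeta_1,\zeta_2\le1$, where
$\zeta_1\in C_0^\infty(2B)$ equals 1 on $B$, and
$\zeta_2\in C_0^\infty(-\tau,\tau)$ equals 1 near $0$. We have
$(1-\zeta_1)F_\nu=[Op(\mu_\nu),\zeta_1]f_\nu$ and
$\sup\|\mu_\nu'\|\lesssim1/R_\nu$. Also $|1-\zeta_2|\lesssim t$. Hence
\begin{equation}
\label{Flocal}
\|(1-\zeta)F_\nu\|\lesssim1/R_\nu .
\end{equation}

Let $u_\nu$ be the $(0,n-1)$-form on $G$ associated with
$v_\nu=\zeta F_\nu\,\partial t$. It is smooth on $\overline G$, and
$\partial t\wedge v_\nu=0$, so $u_\nu\in\lrd_{n-1}(G)$. From
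\begin{equation*}
\partial v_\nu=\sum_{k<n}L_k(\zeta F_\nu)\,dz_k\wedge\partial t
\end{equation*}
we see that $\|\dbs u_\nu\|$ is bounded. The $u_\nu$ are bounded in $L^2$ and
$\|tu_\nu\|\rightarrow0$, so they tend weakly to $0$. By \eqref{dictionary} and
\eqref{Lk},
\begin{equation*}
|\mdbar u_\nu|\le\zeta\,\bigg|\sum_{k<n}t_{z_k}\Lb_kF_\nu
+\frac{|\partial t|^2}{\overline{t_w}}\,\partial_{\wb}F_\nu\bigg|+O(|F_\nu|).
\end{equation*}
Over $2B$ we have $1/4\le|\partial t|^2\le1/2$ and $|t_w|\ge1/2$. By \eqref{dwbar}
and \eqref{Fexact}, $2\partial_{\wb}F_\nu=-a_xD_tF_\nu$. Since $\delta_G\le t$ on
the support of $u_\nu$, \eqref{Fexact}, \eqref{Fbounds}, and \eqref{Flocal} give
\begin{equation*}
\|\delta_G\,\mdbar u_\nu\|\le\frac{\varepsilon_0}{2}A_\nu+o(1),\qquad
\|u_\nu\|\ge\frac12A_\nu-o(1).
\end{equation*}
Proposition \ref{propHardy} now yields
$\limsup A_\nu\le C_G\varepsilon_0\limsup A_\nu$, which proves \eqref{highFreq}.

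The set $\mathcal{B}$ is invariant under complex conjugation, which reverses the
sign of $\xi$. With $T_R=I-\sigma(-iD_x/R)-\sigma(iD_x/R)$ we therefore have
\begin{equation*}
\sup_{f\in\mathcal{B}}\|f-T_Rf\|\rightarrow0\qquad\mbox{as }R\rightarrow\infty .
\end{equation*}
For fixed $R$ the operator $T_RD_x$ is bounded on $L^2$. We write
\begin{equation*}
D_{z_k}f=L_kf+\frac12D_x(b_kf)-\frac12(D_xb_k)f,
\end{equation*}
and similarly for $D_{\zb_k}f$, to see that $T_R\mathcal{B}$ is bounded in
$W^1(\mathbb{R}^{2n-1})$. By Rellich's lemma its restriction to $B$ is totally
bounded in $L^2(B)$. Hence so is $\mathcal{B}$.
\end{proof}

\section{Compactness in degree $n-1$}
\label{secCompact}

Theorems \ref{thrmTangential} and \ref{thrmBoundary} control all but finitely many
tangential modes. We must still rule out that one of the remaining modes
concentrates at $t=0$. Although $\Omega$ need not be Lipschitz, almost every line
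$X=const.$ either misses $\Omega$ for small $t>0$, or enters it at a point near
which $\partial\Omega$ is a Lipschitz graph.

Fix a patch $B\times(-\tau,\tau)$ for $\Omega_j$. For $\theta\in L^2(B)$ and
$0<t_0<\tau$ we define
\begin{equation*}
I(\theta,t_0)=\sup_h\left(\int_0^{t_0}
\Big|\int_B\theta(X)h(X,t)\,dX\Big|^2dt\right)^{1/2}.
\end{equation*}
The supremum is over functions $h$ on $\Omega$, extended by zero, with
$\|h\|_{L^2(\Omega)}+\|\nb h\|_{L^2(\Omega)}\le1$.

\begin{prop}
\label{propLow}
For every $\theta\in L^2(B)$ we have $I(\theta,t_0)\rightarrow0$ as
$t_0\rightarrow0$.
\end{prop}
\begin{proof}
The function $I(\cdot,t_0)$ is a seminorm bounded by the $L^2$ norm. The $\theta$
for which the conclusion holds thus form a closed subspace, $\mathcal{V}$, of
$L^2(B)$.

We write the $\rho_i$ in the coordinates $(X,t)$. Let $E$ be the set of $X\in B$
such that, for each $i$, either $\rho_i(X,0)<0$, or $\rho_i(X,0)=0$ and
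$D_t\rho_i(X,0)<0$. The zeros of $\rho_i(\cdot,0)$ at which its gradient in $X$
does not vanish form a hypersurface, and so a null set. At the other zeros
$D_t\rho_i\neq0$, because $d\rho_i\neq0$ on $\partial\Omega_i$. For almost every
$X\in B\setminus E$, therefore, some $\rho_i(X,t)$ is positive for all small $t>0$.
If $\theta$ vanishes on $E$, the Cauchy-Schwarz inequality and dominated
convergence give
\begin{equation*}
I(\theta,t_0)^2\le\sup_{0<t<t_0}\int_{\{X\in B:\,(X,t)\in\Omega\}}|\theta|^2dX
\rightarrow0,
\end{equation*}
and $\theta\in\mathcal{V}$.

Now let $X_0\in E$. If $\rho_i(X_0,0)=0$, then $\partial_y\rho_i<0$ at that point,
and nearby $\Omega_i=\{y>a_i(X)\}$ with $a_i$ smooth; in particular $a_j=a$. The
other domains contain the point. Thus, in a neighborhood of the point,
$\Omega=\{y>\gamma(X)\}$, where $\gamma=\max a_i$ is Lipschitz. We choose a ball
$B_0\subset B$ about $X_0$ and $\tau_0>0$ so that this neighborhood contains all
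points with $X\in\overline B_0$ and $a(X)\le y\le\gamma(X)+\tau_0$. On $E\cap B_0$
we have $\rho_i(X,0)\le0$ for all $i$, and hence $\gamma=a$.

For $X\in B_0$ and $0<t<\tau_0$ let $h^\gamma(X,t)$ be the value of $h$ at the point
over $X$ with $y=\gamma(X)+t$. This change of variables is bi-Lipschitz and
preserves volume. Since $h\in W^1_{loc}(\Omega)$, the chain rule gives
\begin{equation*}
2(h_{\wb})^\gamma=D_xh^\gamma+(i-\gamma_x)D_th^\gamma .
\end{equation*}
For $\varphi\in C_0^\infty(B_0)$ the function
$\Phi(t)=\int\varphi\,(i-\gamma_x)h^\gamma\,dX$ thus has the weak derivative
\begin{equation*}
\Phi'(t)=\int\left(2\varphi\,(h_{\wb})^\gamma+(D_x\varphi)h^\gamma\right)dX .
\end{equation*}
So $\Phi$ is bounded in $W^1(0,\tau_0)$, and $|\Phi|\le C_\varphi$ with a constant
independent of $h$. If $\theta$ vanishes outside $E\cap B_0$, then
$\theta h=\theta h^\gamma$, and for small $t_0$
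\begin{equation*}
I(\theta,t_0)\le C_\varphi t_0^{1/2}+\|\theta-(i-\gamma_x)\varphi\|.
\end{equation*}
The last term can be made arbitrarily small by the choice of $\varphi$, as
$|i-\gamma_x|\simeq1$. Hence $\theta\in\mathcal{V}$. Countably many balls $B_0$
cover $E$, and so $\mathcal{V}=L^2(B)$.
\end{proof}

We can now prove part $i)$ of the Main Theorem.
\begin{thrm}
\label{thrmPositive}
If $N_{n-1}$ is compact on each of $\Omega_1,\ldots,\Omega_m$, then it is compact on
$\Omega$.
\end{thrm}
\begin{proof}
A form $u\in\lrd_{n-1}(\Omega)$ is the sum of $\dbs N_n\mdbar u$ and a closed form
with the same image under $\dbs$ as $u$. The operator $\dbs N_n$ is compact. By
Theorem \ref{thrmStandard} it is thus enough to consider closed forms
$u_\nu\in\lrd_{n-1}(\Omega)$ with $\|\dbs u_\nu\|\le1$ which tend weakly to $0$, and
to show that $\|u_\nu\|\rightarrow0$.

By Theorem \ref{thrmWeighted}, $\|\nb u_\nu\|\le1$, so $u_\nu\rightarrow0$ in
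$L^2_{loc}(\Omega)$. The forms $\ut_\nu$ which that theorem associates with the
$u_\nu$ are bounded in $L^2$, and
\begin{equation*}
\|u_\nu\|^2=\sum_j(\chi_j\ut_\nu,u_\nu).
\end{equation*}
Fix $j$. We cover $\partial\Omega_j$ by finitely many patches as in Theorem
\ref{thrmBoundary}, and take real cutoffs supported in them whose sum is 1 near
$\partial\Omega_j$. The remaining part of $\chi_j$ has compact support in $\Omega$,
and its contribution tends to $0$. It therefore suffices to prove
\begin{equation}
\label{goal}
\int_0^\tau\int_Bf_\nu\overline{h_\nu}\,dX\,dt\rightarrow0,
\end{equation}
where $f_\nu$ is a coefficient of $\zeta\chi_j\ut_\nu$, for one of the cutoffs
$\zeta$, and $h_\nu$ is the corresponding coefficient of $u_\nu$. Both are extended
by zero.

Let $\varepsilon>0$, let $\Pi$ be as in \eqref{finiteRank}, and let
$\theta_1,\ldots,\theta_d$ be an orthonormal basis of its range. For almost every
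$t>0$, $f_\nu(\cdot,t)$ is in $W^1$ and has compact support in $B$. On such a level
set,
\begin{equation*}
\Big|\int_Bf_\nu\overline{h_\nu}\,dX\Big|
\le\varepsilon\tnorm{f_\nu}\,\|h_\nu\|_{L^2(B)}
+\|f_\nu\|_{L^2(B)}\|\Pi h_\nu\|_{L^2(B)}.
\end{equation*}
We integrate in $t$ and use Theorem \ref{thrmTangential} to obtain
\begin{equation*}
\Big|\int_0^{t_0}\int_Bf_\nu\overline{h_\nu}\,dX\,dt\Big|
\lesssim\varepsilon+\sum_{l=1}^dI(\overline{\theta_l},t_0),
\end{equation*}
with a constant independent of $\nu$, $\varepsilon$, and $t_0$. By Proposition
\ref{propLow} we can fix $t_0$ so that the sum is less than $\varepsilon$. The part
of the support of $\zeta\chi_j$ in $t\ge t_0$ is compact in $\Omega$, so the
integral over $t\ge t_0$ tends to $0$ as $\nu\rightarrow\infty$. Since
$\varepsilon$ was arbitrary, \eqref{goal} follows.
\end{proof}

\section{Hartogs domains with compact \dbar-Neumann operator}
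\label{secHartogs}

We turn to part $ii)$. Let $D\subset\subset\mathbb{C}^{n-1}$ be any smooth
pseudoconvex domain. For $\xi\in\mathbb{C}^{n-1}$ we write
$H_\varphi(\xi)=\sum\varphi_{z_k\zb_l}\xi_k\bar\xi_l$ and
$\partial\varphi(\xi)=\sum\varphi_{z_k}\xi_k$. Let $\rho$ be a defining function for
$D$ such that $s=-\log(-\rho)$ satisfies
\begin{equation}
\label{sConditions}
H_s(\xi)\ge\eta|\partial s(\xi)|^2,\qquad s\ge4/\eta
\end{equation}
on $D$, for some $0<\eta\le1$. The first condition is \eqref{DF}, and the second is
obtained on multiplying $\rho$ by a small constant. We set
\begin{equation*}
\phi=(1+|z|^2)\sqrt s,\qquad
\widehat D=\left\{(z,w)\in D\times\mathbb{C}:|w|^2<e^{-\phi(z)}\right\}.
\end{equation*}

The set $\widehat D$ is connected, and its closure lies in $|w|^2\le e^{-2}$. Solving
the defining inequality for $\rho$, we find $\widehat D=\{|w|<1,\ r<0\}$, where
\begin{equation}
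\label{rDefn}
r=\rho(z)+\mathcal{E}(z,w),\qquad
\mathcal{E}(z,w)=\exp\left(-\frac{(\log|w|^2)^2}{(1+|z|^2)^2}\right),
\end{equation}
and $\mathcal{E}(z,0)=0$. Locally uniformly in $z$, $\mathcal{E}$ and all its
derivatives are $O(|w|^k)$ for every $k$ as $w\rightarrow0$, so $\mathcal{E}$ is
smooth. At a zero of $r$ with $w=0$ we have $dr=d\rho\ne0$, while $r_w\neq0$ for
$0<|w|<1$. Thus $\widehat D$ has smooth boundary.

Differentiating $\phi$ and using \eqref{sConditions} gives
\begin{equation*}
\sqrt s\,H_\phi(\xi)\ge s|\xi|^2-|z||\xi||\partial s(\xi)|
+(1+|z|^2)\left(\frac\eta2-\frac1{4s}\right)|\partial s(\xi)|^2 .
\end{equation*}
Here $|z||\xi||\partial s(\xi)|\le\frac s2|\xi|^2+\frac{|z|^2}{2s}|\partial s(\xi)|^2$
and $1/s\le\eta/4$, so that
\begin{equation*}
\sqrt s\,H_\phi(\xi)\ge\frac s2|\xi|^2+\frac\eta4|\partial s(\xi)|^2 .
\end{equation*}
Since $|\partial\phi(\xi)|^2\lesssim s|\xi|^2+|\partial s(\xi)|^2/s$, we conclude
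\begin{equation}
\label{phiEst}
\sqrt s\,|\xi|^2\le2H_\phi(\xi),\qquad
|\partial\phi(\xi)|^2\lesssim\sqrt s\,H_\phi(\xi).
\end{equation}

Near a boundary point with $w\ne0$ we can use the defining function
$\widetilde r=\log|w|^2+\phi$. The complex tangent vectors, $(\xi,\xi_n)$, are given
by $\xi_n=-w\,\partial\phi(\xi)$, and $H_{\widetilde r}(\xi,\xi_n)=H_\phi(\xi)$. On
the boundary $s|w|^2\le se^{-\sqrt s}\lesssim1$. For such vectors \eqref{phiEst} thus
gives
\begin{equation}
\label{Levi}
\sqrt s\left(|\xi|^2+|\xi_n|^2\right)\lesssim H_{\widetilde r}(\xi,\xi_n).
\end{equation}
The boundary is strictly pseudoconvex where $w\ne0$, and by continuity $\widehat D$
is pseudoconvex.

\begin{thrm}
\label{thrmHartogs}
The domain $\widehat D\subset\subset\mathbb{C}^n$ is smooth and pseudoconvex, and its
slice at $w=0$ is $D$. We have the weighted estimate
\begin{equation}
\label{logGain}
\int_{\widehat D}\sqrt s\,|u|^2\lesssim Q(u),\qquad u\in\lrd_1(\widehat D),
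\end{equation}
and $N_q$ is compact on $\widehat D$ for all $1\le q\le n$.
\end{thrm}
\begin{proof}
For a function $F$ which is smooth on the disc $|w|\le R$,
\begin{equation}
\label{disc}
\int_{|w|<R}|F|^2\lesssim R^2\int_0^{2\pi}|F(Re^{i\theta})|^2d\theta
+R^2\int_{|w|<R}|F_{\wb}|^2,
\end{equation}
with an absolute constant. By scaling we may take $R=1$, and then this follows from
the Cauchy-Pompeiu formula: the boundary integral is estimated with Fourier series,
and the area integral with Young's inequality.

By density it suffices to prove \eqref{logGain} for $u\in\lrd_1(\widehat D)$ which
are smooth up to the boundary. We apply \eqref{disc} to the coefficients of $u$ on
the fiber over $z$, for which $R^2=e^{-\phi(z)}$. We multiply by $\sqrt s$ and
integrate over $D$. The coefficients of $u$ form a complex tangent vector on the
boundary, and $\sqrt sR^2\le1$. Hence, by \eqref{Levi},
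\begin{equation*}
\int_{\widehat D}\sqrt s\,|u|^2\lesssim
\int_D\int_0^{2\pi}H_{\widetilde r}(u)\big|_{w=Re^{i\theta}}R^2\,d\theta\,dV(z)
+\|\nb u\|^2 .
\end{equation*}
The volume element of $\mathbb{C}^n$ is $\frac12|w|^2d\widetilde r\,d\theta\,dV(z)$,
so $dS/|\nabla\widetilde r|=\frac12R^2d\theta\,dV(z)$ on the boundary. By \eqref{MKH}
with $\varphi=0$, the right-hand side is at most $2Q(u)$.

Given $A>0$, we choose $\zeta\in C_0^\infty(D)$ with $0\le\zeta\le1$ and $\zeta=1$
where $s\le A$. From \eqref{logGain},
$\|(1-\zeta)u\|^2\lesssim A^{-1/2}Q(u)$. The support of $\zeta(z)u$ meets the boundary
in a fixed compact set of strictly pseudoconvex points. Kohn's subelliptic estimate
at such points (see \cite{FK72}) gives $\|\zeta u\|^2_{W^{1/2}}\le C_\zeta Q(u)$. The
unit ball of $\lrd_1(\widehat D)$ is therefore totally bounded in $L^2$, and Theorem
\ref{thrmStandard} $ii)$ finishes the proof.
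\end{proof}

\section{Loss of compactness in degrees $q\le n-2$}
\label{secExample}

Let $n\ge3$. From now on $z$ denotes a point of $\mathbb{C}^{n-2}$. We take a smooth
convex function, $\lambda$, on $\mathbb{R}$ with $\lambda=0$ on $(-\infty,1]$ and
$\lambda(2)=1$, and set
\begin{equation*}
\rho(z,w)=e^{-4}\left(|w|^2+\lambda(|z|^2)-1\right),\qquad
D=\{\rho<0\}\subset\mathbb{C}^{n-2}\times\mathbb{C}.
\end{equation*}
The function $\rho$ is convex, $D$ is smooth and bounded, and \eqref{sConditions}
holds with $\eta=1$. Let $\widehat D$ be the domain of Theorem \ref{thrmHartogs}, with
the fiber variable written last. For $0<\varepsilon<1/2$ we define
\begin{align*}
\Omega_1&=\left\{(z,w_1,w_2):
 \big(\varepsilon z,w_1,\varepsilon(w_2-1)\big)\in\widehat D\right\},\\
\Omega_2&=\left\{(z,w_1,w_2):
 \big(z,w_2,\varepsilon(w_1-1)\big)\in\widehat D\right\}.
\end{align*}
These are images of $\widehat D$ under invertible complex affine maps. Compactness of
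$N_q$ is invariant under such maps. Indeed, it is equivalent to the existence of
compact solution operators for \dbar\ on closed $(0,q)$- and $(0,q+1)$-forms
(\cite{St10}, Proposition 4.2), and these can be pulled back. Thus every $N_q$ is
compact on $\Omega_1$ and on $\Omega_2$.

The set $\overline\Omega_1\cap\overline\Omega_2$ is contained in the convex set
\begin{equation*}
K=\{|z|^2\le2,\ |w_1|\le1,\ |w_2|\le1\}.
\end{equation*}
By \eqref{rDefn}, near $K$ the two domains have the defining functions
\begin{align*}
r_1&=e^{-4}(|w_1|^2-1)+\mathcal{E}\big((\varepsilon z,w_1),\varepsilon(w_2-1)\big),\\
r_2&=\rho(z,w_2)+\mathcal{E}\big((z,w_2),\varepsilon(w_1-1)\big).
\end{align*}
As $\varepsilon\rightarrow0$ they converge in $C^1(K)$ to $r_1^0=e^{-4}(|w_1|^2-1)$
and $r_2^0=\rho(z,w_2)$. The limits depend on separate variables, so
$\partial r_1^0\wedge\partial r_2^0\ne0$ at their common zeros. Each $r_j^0$ is convex
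and negative at the origin, and so has a positive radial derivative at its zeros.
Since $K$ is compact, we can fix $\varepsilon$ so small that, on $K$,
$\partial r_1\wedge\partial r_2\ne0$ at the common zeros, and each $r_j$ is negative at
the origin and has a positive radial derivative at its zeros. Then
$\Omega=\Omega_1\cap\Omega_2$ has generic corners, and it is star-shaped, hence
connected.

Both boundaries contain the ball $\{|z|<1\}\times\{(1,1)\}$. For small $t>0$ we set
\begin{equation*}
U_t=\{|z|<1\}\times\Delta_t\times\Delta_t,\qquad
\Delta_t=\{w\in\mathbb{C}:|w-1+2t|<t\}.
\end{equation*}
On $U_t$ we have $|w_j|^2-1<-t$ and $|w_j-1|<3t$, and the $\mathcal{E}$ terms are
$O(t^2)$. Thus $U_t\subset\Omega\subset K$. With these two inclusions we can argue as
Fu and Straube do on convex domains \cite{FS98}. Let $1\le q\le n-2$, and
\begin{equation*}
f_t=\frac{t^2}{(1+t-w_1)^2(1+t-w_2)^2},\qquad
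g_t=f_t\,d\zb_1\wedge\cdots\wedge d\zb_q .
\end{equation*}
The forms $g_t$ are \dbar-closed. They are bounded in $L^2(\Omega)$, because
$\Omega\subset K$ and
\begin{equation*}
\int_{|w|<1}|1+t-w|^{-4}\le\int_{|w|>t}|w|^{-4}=\frac{\pi}{t^2}.
\end{equation*}
On $U_t$, whose volume is comparable to $t^4$, we have $|f_t|\simeq t^{-2}$.

We fix non-negative, non-zero test functions $\zeta$ and $\zeta_0$ on the unit balls of
$\mathbb{C}^{n-2}$ and $\mathbb{C}$, respectively, and define
\begin{equation*}
\gamma_t=\zeta(z)\,\zeta_0\Big(\frac{w_1-1+2t}{t}\Big)
\zeta_0\Big(\frac{w_2-1+2t}{t}\Big)\,g_t .
\end{equation*}
This form has compact support in $U_t$, and $(g_t,\gamma_t)\simeq1$. It contains
neither $d\wb_1$ nor $d\wb_2$, so $\vartheta\gamma_t$ involves only derivatives in $z$,
and $\|\vartheta\gamma_t\|\lesssim1$. For $v_t=\dbs N_qg_t$ on $\Omega$ we get
\begin{equation}
\label{concentrate}
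1\lesssim(\mdbar v_t,\gamma_t)=(v_t,\vartheta\gamma_t)\lesssim\|v_t\|_{L^2(U_t)} .
\end{equation}
The volume of $U_t$ tends to $0$, so the $L^2(U_t)$ norms tend to $0$ uniformly on any
compact subset of $L^2(\Omega)$. By \eqref{concentrate} the $v_t$ lie in no such
subset. Hence $\dbs N_q$ is not compact, and neither is $N_q$.

We have proved part $ii)$ of the Main Theorem:
\begin{thrm}
\label{thrmNegative}
For $n\ge3$, the smooth bounded pseudoconvex domains $\Omega_1$ and $\Omega_2$ above
have compact \dbar-Neumann operators in all degrees $1\le q\le n$. Their intersection is
a star-shaped domain with generic corners on which $N_q$ fails to be compact for every
$1\le q\le n-2$.
\end{thrm}

Lastly, we recall that the Hankel operator with symbol $\zb_1$ sends a holomorphic
$f\in L^2$ to the component of $\zb_1f$ orthogonal to the Bergman space, that is, to
$\dbs N_1(f\,d\zb_1)$. \c{S}ahuto\u{g}lu \cite{Sa12} showed that compactness of Hankel
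operators survives intersection with a strictly pseudoconvex domain, and left open
whether a domain with compact \dbar-Neumann operator can be used instead. Whether
compactness of a Hankel operator on two domains passes to their intersection is asked in
\cite{CZ17}. Taking $q=1$ in \eqref{concentrate} answers both questions:
\begin{cor}
\label{corHankel}
For the domains of Theorem \ref{thrmNegative}, the Hankel operator with symbol $\zb_1$ is
compact on the Bergman spaces of $\Omega_1$ and $\Omega_2$, but not on that of
$\Omega_1\cap\Omega_2$.
\end{cor}

\end{document}
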